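\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}
\title[Type classification of extreme $(q,t)$-central measures]{Type classification of extreme $(q,t)$-central measures and quantized characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extreme $(q,t)$-central measures on the Gelfand--Tsetlin graph are labelled by nondecreasing integer sequences $\theta$, and each of them generates a von Neumann factor. Sato found the type of this factor in the Schur case $q=t$, and left open the case of other Macdonald parameters and unbounded $\theta$. We determine the type for all $q\in(-1,1)$, $t\in(0,1)$ and all $\theta$. For unbounded $\theta$ and $q\neq0,t$, it is III$_t$ or III$_1$ according as $\sum_{a>\theta_1}t^{m_a}$ converges or diverges, where $m_a$ is the multiplicity of $a$ in $\theta$. Further types occur in the Hall--Littlewood case $q=0$. We also find the types of all extreme quantized characters of the quantum orthogonal and symplectic groups.
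\end{abstract}
\maketitle

\allowdisplaybreaks
\section{Introduction}
\subsection{Preface}
The extreme characters of $U(\infty)$, found by Voiculescu \cite{Voiculescu}, were interpreted by Vershik and Kerov \cite{VK} as ergodic central measures on the paths of the Gelfand--Tsetlin graph. Gorin \cite{Gorin} deformed the notion of centrality by a parameter $q$, and Sato \cite{Sato1} identified the deformed measures with the quantized characters of the inductive system of the quantum groups $U_q(N)$. An extreme quantized character generates a factor. In \cite{Sato2}, Sato proved that this factor has type I$_1$, I$_\infty$ or III$_{q^2}$ according as the integer sequence labelling the character is constant, bounded and nonconstant, or unbounded.

Replacing Schur polynomials by Macdonald polynomials leads to the $(q,t)$-central measures. The extreme ones were described by Cuenca \cite{Cuenca} for $t=q^k$ with $k\in\mathbb N$, by Olshanski \cite{Olshanski} for all $q,t\in(0,1)$, and by Van Peski \cite{VanPeski} for $q=0$. The closing remark of \cite[Section 4]{Sato2} asks for their types. It treats bounded sequences in Cuenca's range of parameters. It leaves open the unbounded sequences, for which the Radon--Nikodym derivatives are long products of branching coefficients.

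In this paper we answer the question for all parameters and all sequences. Unlike in the Schur case, the answer depends on how the sequence grows, and type III$_1$ appears. The proof does not evaluate the long products. We show that, at every level, the random path meets a distinguished lowest path with probability bounded away from zero. Between two such meetings we change a single entry of the path, and the Radon--Nikodym derivative of this change is an explicit fraction. A comparison with the Schur case gives the matching upper bounds on the ratio set.

\subsection{Main theorems}
Throughout the paper, $t\in(0,1)$ and $q\in(-1,1)$ are the parameters of the Macdonald polynomials. The $q$-central measures of \cite{Sato2} correspond to the parameters $(q^2,q^2)$, and the weights $w_{q,t}$ of \cite{Sato2} correspond to $(q,t^2)$. The extreme $(q,t)$-central probability measures $P^\theta=P^\theta_{q,t}$ are indexed by the set $\mathcal N$ of integer sequences $\theta=(\theta_1\le\theta_2\le\cdots)$; see Proposition \ref{P:boundary}. Let $M^\theta$ be the factor obtained from the dynamical system $(\Omega,\mathcal C,P^\theta,\fS)$ of Section \ref{S:GT} by the Krieger construction.

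For unbounded $\theta\in\mathcal N$ we put
\[m_a:=\#\{i\mid\theta_i=a\},\qquad \Sigma(\theta):=\sum_{a\in\Z,\ a>\theta_1}t^{m_a}.\]
An integer $a>\theta_1$ skipped by $\theta$ contributes $1$ to this sum. The case $q=0$ needs a second invariant:
\[\sigma_d(k):=\sum_{j=0}^{d-1}(\theta_k-\theta_{k-j}),\qquad D(\theta):=\sup\Big\{d\ge1\ \Big|\ \sum_{k\ge d}t^{d\sigma_d(k)}=\infty\Big\}.\]
Since $\sigma_1=0$ and $\sigma_d\le\sigma_{d+1}$, we have $1\le D(\theta)\le\infty$, and the series diverges exactly for $d\le D(\theta)$. Let $H(\theta)$ be the closed subgroup of $\Rp$ generated by $t$ and the numbers $1-t^d$ with $1\le d\le D(\theta)$. It is cyclic if $D(\theta)<\infty$ and $\log(1-t^d)/\log t\in\mathbb Q$ for all $d\le D(\theta)$. Otherwise it equals $\Rp$.

\begin{theorem}\label{T:OA}
Let $q\in(-1,1)$, $t\in(0,1)$ and $\theta\in\mathcal N$.
\begin{description}
\item[(I$_1$)$_{\rm OA}$] For constant $\theta$, the factor $M^\theta$ has type I$_1$.
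\item[(I$_\infty$)$_{\rm OA}$] For bounded nonconstant $\theta$, it has type I$_\infty$.
\item[(III$_t$)$_{\rm OA}$] If $\theta$ is unbounded, and $q=t$ or $\Sigma(\theta)<\infty$, it has type III$_t$.
\item[(III$_1$)$_{\rm OA}$] If $\theta$ is unbounded, $\Sigma(\theta)=\infty$ and $q\ne0,t$, it has type III$_1$.
\item[(HL)$_{\rm OA}$] If $\theta$ is unbounded, $\Sigma(\theta)=\infty$ and $q=0$, it has type III$_s$ when $H(\theta)=s^\Z$ with $s\in(0,1)$, and type III$_1$ when $H(\theta)=\Rp$.
\end{description}
\end{theorem}

The case $q=t$ is the main theorem of \cite{Sato2}. The factors $M^\theta$ are injective and never of type III$_0$. Hence, by \cite{Connes,Haagerup}, Theorem \ref{T:OA} determines them up to isomorphism.

\begin{example}
\begin{enumerate}
\item The sequence $\theta_i=i$ gives type III$_1$ for every $q\neq t$.
\item Let $\theta_1=2$ and $m_a=\lceil\log a\rceil$ for $a\ge2$, and let $q\ne t$. The type is III$_t$ for $t<1/e$ and III$_1$ for $t\ge1/e$.
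\item Let $q=0$ and $\theta_i=i^2$, so that $D(\theta)=1$. The type is III$_{1/2}$ for $t=1/2$, III$_{\sqrt t}$ for $t=(3-\sqrt5)/2$, and III$_1$ for $t=1/3$.
\end{enumerate}
\end{example}

Let $\Gamma^\theta\subset\Rp$ be the set of nonzero elements of the Krieger--Araki--Woods ratio set of $(\Omega,\mathcal C,P^\theta,\fS)$. The type of a Krieger factor is read off from the atoms and the ratio set \cite[Chapter XIII]{Takesaki}. Thus Theorem \ref{T:OA} follows from its ergodic counterpart.

\begin{theorem}\label{T:OE}
Under the hypotheses of the corresponding items of Theorem \ref{T:OA}, we have:
\begin{description}
\item[(I$_1$)$_{\rm OE}$] $P^\theta$ is a point mass.
\item[(I$_\infty$)$_{\rm OE}$] $P^\theta$ is carried by one infinite orbit.
\item[(III$_t$)$_{\rm OE}$] $\Gamma^\theta=t^\Z$.
\item[(III$_1$)$_{\rm OE}$] $\Gamma^\theta=\Rp$.
\item[(HL)$_{\rm OE}$] $\Gamma^\theta=H(\theta)$.
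\end{description}
\end{theorem}

Our last result extends Sato's theorem to the other classical series. The deformation parameter $t$ is normalized in Section \ref{S:BCD}; for $U_q(N)$ this normalization would read $t=q^2$.

\begin{theorem}\label{T:BCD}
Consider the inductive system of the quantum deformations of $SO(2N+1)$, $Sp(N)$ or $SO(2N)$. Its extreme quantized characters are parametrized by the sequences $\theta\in\mathcal N$ with $\theta_1\ge0$ in the first two cases, and with $\theta_1+\theta_2\ge0$ in the third. The factor attached to $\theta$ has type I$_1$ if $\theta=0$, type I$_\infty$ if $\theta$ is bounded and nonzero, and type III$_t$ if $\theta$ is unbounded.
\end{theorem}

For the first two series the parametrization is due to Cuenca and Gorin \cite{CG} and Sato \cite{Sato3}, and these papers also treat a subclass of the characters of the third series. To our knowledge the types had not been determined.

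\subsection{Organization}
Section \ref{S:rep} contains the facts we need on branching coefficients. Section \ref{S:dyn} constructs the measures $P^\theta$ and gives two criteria for ratio sets. Theorem \ref{T:OE} is proved in Section \ref{S:proof}, using a construction of finite paths that is postponed to Appendix \ref{S:app}. Theorem \ref{T:BCD} is proved in Section \ref{S:proofBCD}.

The letter $C$ denotes constants $\ge1$ that depend only on $(q,t)$ and may change from line to line. We use the conventions $q^0=1$ and $q^\infty=0$.

\section{From representation theory}\label{S:rep}
\subsection{Macdonald polynomials}
We regard a signature of length $n$ as a multiset $\mu=\{x_1\le\dots\le x_n\}$ of integers, listed in \emph{increasing} order, and put $|\mu|:=\sum_ix_i$. These signatures form the set $\Sign_n$, with $\Sign_0=\{*\}$. For $\lambda=\{y_1\le\dots\le y_{n+1}\}$ we write $\mu\prec\lambda$ if $y_i\le x_i\le y_{i+1}$ for all $i$. This holds, for instance, if $\lambda$ is obtained by inserting one entry into $\mu$.

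The Macdonald polynomials satisfy the branching rule
\[\mathsf P_\lambda(u_1,\dots,u_{n+1})=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,u_{n+1}^{|\lambda|-|\mu|}\,\mathsf P_\mu(u_1,\dots,u_n),\]
where
\begin{gather}
\psi_{\lambda/\mu}=\prod_{1\le i\le j\le n}\psi_{ij},\qquad \psi_{ij}:=\prod_{a=y_i}^{x_i-1}\ \prod_{b=x_j}^{y_{j+1}-1}f(b-a,\,j-i+1),\label{E:psi}\\
f(r,d):=\frac{(1-t^dq^{r-1})(1-t^{d-1}q^{r+1})}{(1-t^dq^r)(1-t^{d-1}q^r)}.\notag
\end{gather}
Formula \eqref{E:psi} is the product over boxes in \cite[VI, (6.24)(ii)]{Macdonald}, with each factor telescoped along its row. In the language of Young diagrams, the column $b+1$ meets the strip $\lambda/\mu$, the column $a+1$ does not, and $j-i+1=\mu'_{a+1}-\mu'_{b+1}$. We also use the principal specialization \cite[VI, (6.11)]{Macdonald}:
\begin{equation}\label{E:dim}
\dim_{q,t}(\mu):=\mathsf P_\mu(1,t,\dots,t^{n-1})=t^{\sum_i(n-i)x_i}\prod_{i<j}\ \prod_{s=0}^{x_j-x_i-1}\frac{1-t^{j-i+1}q^s}{1-t^{j-i}q^s}.
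\end{equation}

For $0\le g\le\infty$ we put $\Phi(g,d):=\prod_{r=1}^gf(r,d)$. This product telescopes:
\begin{equation}\label{E:Phi}
\Phi(g,d)=\frac{(1-t^d)(1-t^{d-1}q^{g+1})}{(1-t^dq^g)(1-t^{d-1}q)}=1+\frac{t^{d-1}(q-t)(1-q^g)}{(1-t^dq^g)(1-t^{d-1}q)}.
\end{equation}

A \emph{drop} of $\mu\prec\lambda$ is a pair $i\le j$ with $y_i<x_i=x_j<y_{j+1}$, and its \emph{height} is $j-i+1$. Equivalently, a drop of height $d$ is an integer that occurs $d$ times in $\mu$ and only $d-1$ times in $\lambda$.

\begin{lemma}\label{L:psi}
We have $\psi_{ij}>0$ and $|\log\psi_{ij}|\le Ct^{j-i}$. Moreover, $\psi_{\lambda/\mu}(t,t)=1$ and
\[\psi_{\lambda/\mu}(0,t)=\prod_{\text{drops}}(1-t^{\text{height}}),\qquad|\log\psi_{\lambda/\mu}(q,t)|\le C\sum_{\text{drops}}t^{\text{height}}.\]
In particular, $\psi_{\lambda/\mu}=1$ if $\lambda$ is obtained by inserting one entry into $\mu$.
\end{lemma}
\begin{proof}
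Each of the four factors of $f(r,d)$ has the form $1-u$, where $|u|\le\max(t,|q|)$ and $|u|\le|q|^{r-1}t^{d-1}$. Hence $f>0$ and $|\log f(r,d)|\le C|q|^{r-1}t^{d-1}$. Summing over $a<x_i\le x_j\le b$ gives the first claim. If $q=t$, then $f=1$. If $q=0$, then $f(1,d)=1-t^d$ and $f(r,d)=1$ for $r\ge2$, which gives the product formula.

Suppose $\psi_{ij}\ne1$. Then $y_i<x_i$ and $x_j<y_{j+1}$. Take a minimal subinterval $[i',j']$ of $[i,j]$ whose endpoints satisfy these two inequalities. Minimality forces $x_l=y_{l+1}=x_{l+1}$ for $i'\le l<j'$, so $(i',j')$ is a drop. The sum of $t^{j-i}$ over all intervals containing $[i',j']$ is at most $t^{j'-i'}/(1-t)^2$. This proves the last estimate.
\end{proof}

\subsection{Quantum orthogonal and symplectic groups}\label{S:BCD}
This subsection is used only for Theorem \ref{T:BCD}. Let $G_N$ be $SO(2N+1)$, $Sp(N)$ or $SO(2N)$, with weight lattice $\Z^N$ and orthonormal basis $(\epsilon_i)$. The positive roots are $\epsilon_j\pm\epsilon_i$ for $i<j$, together with $\epsilon_i$ in the first case and $2\epsilon_i$ in the second. Their half sum $\rho$ has coordinates $\rho_i=i-\frac12$, $i$ and $i-1$, respectively. The dominant weights are the signatures with $x_1\ge0$ in the first two cases, and with $x_1+x_2\ge0$ (no condition if $N=1$) in the third. Let $V_\lambda$ be the irreducible module with highest weight $\lambda$.

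The quantum deformations of the $G_N$ form an inductive system with the classical branching rules; see \cite{Sato3}. We normalize the parameter so that the density matrix $F_\lambda$ acts on the weight space of weight $\kappa$ by $t^{-(\rho,\kappa)}$. The opposite sign in the exponent only relabels each module by its dual.

Decompose $V_\lambda$ under $G_{N-1}\times U(1)$ into irreducible summands $V_\mu\otimes z^p$. For each summand draw an edge from $\mu$ to $\lambda$ of weight $t^{-\rho_Np}$. We use the following result of \cite[Section 2]{Sato1}: the quantized characters correspond affinely and bijectively to the central probability measures on this weighted graph, defined as in Section \ref{S:GT}, and the von Neumann algebra generated by a quantized character is the Krieger algebra of the corresponding measure.

Call an edge \emph{top} if $|\mu|+p=|\lambda|$, and call a path top if all its edges are top.

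\begin{lemma}\label{L:top}
There is one top edge from $\mu$ to $\lambda$ if $\mu\prec\lambda$, and none otherwise. A top path $(\lambda^{(n)})_{n\le N}$ has weight $t^{-\rho_N|\lambda^{(N)}|}\prod_{n<N}t^{|\lambda^{(n)}|}$. There is $\eta>0$, independent of $N$ and $\lambda$, such that the top paths carry at least the fraction $\eta$ of the total weight of the paths from $*$ to $\lambda$.
\end{lemma}
\begin{proof}
Every positive root has nonnegative coordinate sum, and the sum vanishes only for the roots $\epsilon_j-\epsilon_i$. Hence the weights $\kappa$ of $V_\lambda$ satisfy $|\kappa|\le|\lambda|$. The weight spaces with $|\kappa|=|\lambda|$ span the irreducible module $V'_\lambda$ of $U(N)\subset G_N$ with highest weight $\lambda$. Under $U(N-1)\times U(1)$, this module is the sum of $V'_\mu\otimes z^p$ over the top edges. So the first claim is the branching rule of $U(N)$. The second follows from $\rho_{n+1}-\rho_n=1$.

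The total weight of all paths to $\lambda$ is the trace of $t^{-\rho}$ on $V_\lambda$. By Weyl's formula it equals
\[t^{-(\rho,\lambda)}\prod_{\xi>0}\frac{1-t^{(\lambda+\rho,\xi)}}{1-t^{(\rho,\xi)}}.\]
The total weight of the top paths is the trace on $V'_\lambda$. It is given by the same expression, with $\xi$ restricted to the roots $\epsilon_j-\epsilon_i$. The fraction in question is thus at least the product of $1-t^{(\rho,\xi)}$ over the remaining positive roots. This product is bounded below uniformly in $N$, because $(\rho,\epsilon_i+\epsilon_j)\ge i+j-2\ge1$ for $i<j$, and $\rho_i\ge i-\frac12$ in the first two cases.
\end{proof}

\section{From measurable dynamical systems}\label{S:dyn}
\subsection{The Gelfand--Tsetlin graph and $(q,t)$-central probability measures}\label{S:GT}
The Gelfand--Tsetlin graph has the signatures as vertices and the pairs $\mu\prec\lambda$ as edges. Let $\Omega$ be the space of infinite paths $\omega=(*\prec\lambda^{(1)}\prec\lambda^{(2)}\prec\cdots)$. We call $\lambda^{(n)}=\{x_{n,1}\le\dots\le x_{n,n}\}$ the $n$th \emph{row}, so that
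\[x_{n+1,i}\le x_{n,i}\le x_{n+1,i+1},\qquad z_{n,i}:=x_{n,i}-x_{n+1,i}\ge0.\]
Let $\mathcal C_n$ be the $\sigma$-algebra generated by the first $n$ rows, and $\mathcal C$ the one generated by all rows. The cylinder set of a finite path $\alpha$ starting at $*$ is denoted by $C_\alpha$. The countable group $\fS$ is generated by the permutations of the initial segments that end at a given vertex. Two paths lie in the same $\fS$-orbit exactly when they agree from some level on.

An edge has weight $w(\mu,\lambda):=\psi_{\lambda/\mu}t^{|\mu|}$, and the weight $w(\alpha)$ of a finite path is the product over its edges. By the branching rule, the paths from $*$ to $\lambda$ have total weight $\dim_{q,t}(\lambda)$. A probability measure $P$ on $(\Omega,\mathcal C)$ is \emph{$(q,t)$-central} if $P(C_\alpha)/w(\alpha)$ depends only on the endpoint of $\alpha$. Such a measure has two basic properties.
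\begin{itemize}
\item It is $\fS$-quasi-invariant. Replacing a finite piece $\alpha$ of a path by a piece $\beta$ with the same endpoints has Radon--Nikodym derivative $w(\beta)/w(\alpha)$.
\item It is a Markov measure in the downward direction. Given all rows above the $n$th, the row $\lambda^{(n)}$ has law $L(\lambda^{(n+1)},\cdot)$, where
\[L(\lambda,\mu):=w(\mu,\lambda)\dim_{q,t}(\mu)/\dim_{q,t}(\lambda).\]
\end{itemize}

\begin{lemma}\label{L:step}
Let $\lambda=\{y_1\le\dots\le y_{n+1}\}$, and let $\mu=\{x_1\le\dots\le x_n\}$ have law $L(\lambda,\cdot)$.
\begin{enumerate}
\item For $I\subset\{1,\dots,n\}$ and integers $s_i\ge1$, the probability that $x_i-y_i=s_i$ for all $i\in I$ is at most $\prod_{i\in I}Ct^{(n+1-i)s_i}$.
\item For $k\le n$, the probability that $x_i=y_i$ for all $i\le k$ is at least
\[\exp\Big(-C\sum_{i\le k,\ y_i<y_{i+1}}t^{n+1-i}\Big).\]
\end{enumerate}
\end{lemma}
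\begin{proof}
The vector $(x_i)$ ranges over the box $\prod_i[y_i,y_{i+1}]$. By \eqref{E:psi}, \eqref{E:dim} and Lemma \ref{L:psi}, its law is proportional to
\[t^{\sum_i(n+1-i)x_i}\exp\Big(\sum_{i\le j}U_{ij}(x_i,x_j)\Big),\qquad|U_{ij}|\le Ct^{j-i}.\]
A change of one coordinate alters the double sum by a bounded amount. So if $\mu^I$ arises from $\mu$ by setting $x_i=y_i$ for $i\in I$, then
\[L(\lambda,\mu)\le L(\lambda,\mu^I)\prod_{i\in I,\ x_i>y_i}Ct^{(n+1-i)(x_i-y_i)}.\]
The map $\mu\mapsto\mu^I$ is injective on the event in (1), which proves (1). Now take $I=\{1,\dots,k\}$ and sum over all $\mu$. The probability $p$ in (2) then satisfies
\[1\le p\prod_{i\le k,\ y_i<y_{i+1}}\Big(1+\frac{Ct^{n+1-i}}{1-t}\Big).\qedhere\]
\end{proof}

For $\theta\in\mathcal N$ put $\lambda(n;\theta):=\{\theta_1,\dots,\theta_n\}$. These rows form the \emph{lowest path} $\omega^\theta$. Let $R_n$ be the event $\lambda^{(n)}=\lambda(n;\theta)$. A \emph{segment on $[n,n']$} is a finite path $\alpha$ from $\lambda(n;\theta)$ to $\lambda(n';\theta)$, and $[\alpha]$ is the event that $\omega$ follows $\alpha$ between these levels.

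For $q\ge0$, part (1) of the next proposition is the boundary theorem of \cite{Gorin,Cuenca,Olshanski,VanPeski}, up to the sign convention for signatures. The special role of $\lambda(n;\theta)$ also goes back to \cite{Gorin,Cuenca}. What we need is the uniformity in part (2). It yields a short proof of (1), valid for negative $q$ as well.

\begin{proposition}\label{P:boundary}
\begin{enumerate}
\item For each $\theta\in\mathcal N$ there is a unique $(q,t)$-central probability measure $P^\theta$ under which $\lim_nx_{n,i}=\theta_i$ almost surely for all $i$. These measures are $\fS$-ergodic, and they are exactly the extreme $(q,t)$-central probability measures.
\item There is $\delta=\delta(q,t)\in(0,1)$ such that $P^\theta(R_n)\ge\delta$ for all $\theta$ and $n$.
\item The segment $\alpha^0$ of $\omega^\theta$ on $[n,n']$ satisfies $P^\theta([\alpha^0])\ge e^{-C(1+J)}$, where $J$ is the number of indices $n<i<n'$ with $\theta_i<\theta_{i+1}$.
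\end{enumerate}
\end{proposition}
\begin{proof}
Under any central measure, Lemma \ref{L:step}(1) gives $E[z_{n,i}]\le Ct^{n+1-i}$. So almost surely each $x_{n,i}$ is eventually constant in $n$. The limits form an $\fS$-invariant random element of $\mathcal N$. Let $\mathcal M_\theta$ be the set of central probability measures for which this element is almost surely $\theta$.

Let $P\in\mathcal M_\theta$. The event $R_k$ occurs if $z_{n,i}=0$ for all $n\ge k\ge i$. By Lemma \ref{L:step}(2) and the Markov property,
\[P(R_k)\ge\exp\Big(-C\sum_{n\ge k}\sum_{i\le k}t^{n+1-i}\Big)\ge\exp\Big(-\frac{Ct}{(1-t)^2}\Big)=:\delta.\]
In the same way,
\[P([\alpha^0])\ge\delta\exp\Big(-C\sum_{l=n}^{n'-1}\ \sum_{i\le l,\ \theta_i<\theta_{i+1}}t^{l+1-i}\Big).\]
In the double sum, the indices $i\le n$ contribute at most $t/(1-t)^2$ in total, and each of the $J$ others at most $t/(1-t)$. This proves the bounds in (2) and (3) for every $P\in\mathcal M_\theta$.

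Let $Q_N$ be the law of the path that follows $\omega^\theta$ from level $N$ on and is sampled with the kernels $L$ below level $N$. Under $Q_N$ we have $0\le x_{n,i}-\theta_i=\sum_{l\ge n}z_{l,i}$, and the expectation is at most $Ct^{n+1-i}$. Hence the $Q_N$ are tight, and any limit point $P^*$ lies in $\mathcal M_\theta$.

For $P\in\mathcal M_\theta$ and large $N$, we have $P(C_\alpha)\ge P(R_N)Q_N(C_\alpha)\ge\delta Q_N(C_\alpha)$. Thus $P\ge\delta P^*$, and $(P-\delta P^*)/(1-\delta)$ again lies in $\mathcal M_\theta$. Iterating gives $P\ge(1-(1-\delta)^k)P^*$ for all $k$, so $P=P^*$. Therefore $\mathcal M_\theta=\{P^\theta\}$, and $Q_N\to P^\theta$.

Conditioning a central measure on an invariant set gives a central measure. So an extreme measure is ergodic, and hence lies in some $\mathcal M_\theta$. Conversely, $P^\theta$ is extreme, because every central component of it lies in $\mathcal M_\theta$.
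\end{proof}

\subsection{Krieger--Araki--Woods ratio sets}
Fix $\theta$, and write $P=P^\theta$ and $\Gamma=\Gamma^\theta$. The full group $[\fS]$ consists of the measurable bijections of $\Omega$ that preserve each orbit. A number $r>0$ belongs to $\Gamma$ if, for all $\varepsilon>0$ and all $A$ with $P(A)>0$, there are $\gamma\in[\fS]$ and $B\subset A\cap\gamma^{-1}A$ with $P(B)>0$ and $|dP\circ\gamma/dP-r|<\varepsilon$ on $B$. The set $\Gamma$ is a closed subgroup of $\Rp$, so it is either cyclic or all of $\Rp$. It does not change when the orbit equivalence relation is restricted to a set of positive measure.

The first criterion adapts an argument that is classical for product measures \cite{AW,BDL} and is used in \cite[Section 3.2]{Sato2}. Proposition \ref{P:boundary}(2) takes the place of independence. For Krieger types of Markov measures on finite alphabets, see \cite{DL,AvrahamReem}.

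\begin{lemma}\label{L:lower}
Let $\alpha_j\ne\beta_j$ be segments on $[n_j,n_j']$, where $n_j<n_j'\le n_{j+1}$. Suppose that $\sum_jP([\alpha_j])=\infty$ and that the ratios $w(\beta_j)/w(\alpha_j)$ stay in a compact subset of $\Rp$. Then $\Gamma$ contains a limit point of these ratios.
\end{lemma}
\begin{proof}
By compactness there is $r>0$ such that, for every $\varepsilon>0$, the indices $j$ with $|w(\beta_j)/w(\alpha_j)-r|<\varepsilon$ carry a divergent subseries. In particular, $r$ is a limit point. Fix $\varepsilon<r/2$ and discard the other indices.

Let $L(\alpha_j)$ be the product of the kernels $L$ along $\alpha_j$. Then $P([\alpha_j])=L(\alpha_j)P(R_{n_j'})\ge\delta L(\alpha_j)$. For $j<j'$, the Markov property gives
\[P([\alpha_j]\cap[\alpha_{j'}])\le L(\alpha_j)P([\alpha_{j'}])\le\delta^{-1}P([\alpha_j])P([\alpha_{j'}]).\]
By the Kochen--Stone lemma \cite{KS}, infinitely many $[\alpha_j]$ occur with probability at least $\delta$. This event is invariant, so it has probability one.

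Let $P(A)>0$, and take $\varepsilon'>0$ with $\varepsilon'(1+2/r)<1/(1+2r)$. By martingale convergence there is a cylinder $Y\in\mathcal C_N$ with $P(Y\setminus A)<\varepsilon'P(Y)$. Given $\omega$, find the first $j$ with $n_j\ge N$ and $\omega\in[\alpha_j]\cup[\beta_j]$, and exchange $\alpha_j$ and $\beta_j$ in $\omega$. The exchange does not affect the other intervals. It therefore defines an involution $\gamma\in[\fS]$ that preserves $Y$.

Let $X\subset Y$ be the set on which $\gamma$ replaces some $\alpha_j$ by $\beta_j$. Then $Y=X\sqcup\gamma X$ up to a null set. On $X$, the derivative $dP\circ\gamma/dP$ is within $\varepsilon$ of $r$, and so lies in $(r/2,2r)$. Hence $P(X)\ge P(Y)/(1+2r)$, and
\[P(X\cap A\cap\gamma^{-1}A)\ge P(X)-\varepsilon'P(Y)-\frac2r\,\varepsilon'P(Y)>0.\]
Thus $r\in\Gamma$.
\end{proof}

\begin{lemma}\label{L:upper}
Let $H\subset\Rp$ be a closed subgroup containing $t$. Let $\phi$ be a positive function on the edges with $\psi_{\lambda/\mu}\in\phi(\mu,\lambda)H$. If $\sum_n|\log\phi(\lambda^{(n)},\lambda^{(n+1)})|<\infty$ almost surely, then $\Gamma\subset H$.
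\end{lemma}
\begin{proof}
Put $u(\omega):=\prod_n\phi(\lambda^{(n)},\lambda^{(n+1)})$. For $\gamma\in[\fS]$, the derivative $dP\circ\gamma/dP$ at $\omega$ lies in $H\cdot u(\gamma\omega)/u(\omega)$. Apply the definition of $\Gamma$ to sets $A$ of positive measure on which $\log u$ has arbitrarily small oscillation. This shows that every element of $\Gamma$ lies in the closure of $H$.
\end{proof}

\section{Proof of Theorem \ref{T:OE}}\label{S:proof}
In the four lemmas of this section, $\theta$ is unbounded and $K_a:=\#\{i\mid\theta_i\le a\}$. The first two lemmas bound $\Gamma$ from above, and the last two produce elements of $\Gamma$.

\begin{lemma}\label{L:conv}
Let $T(\omega)$ be the sum of $t^{\text{height}}$ over the drops of all edges of $\omega$. If $\Sigma(\theta)<\infty$, then $T<\infty$ almost surely under $P^\theta_{q,t}$, for every $q\in(-1,1)$.
\end{lemma}
\begin{proof}
Write $P_q:=P^\theta_{q,t}$, and let $\Psi^q_n(\omega)$ be the product of the coefficients $\psi(q,t)$ over the first $n$ edges of $\omega$. The factors with $s=0$ in \eqref{E:dim} do not depend on $q$. If $\theta_j-\theta_i\ge2$, then $i\le K_{a-1}$ and $j>K_a$ for some $a>\theta_1$. Therefore
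\[\Big|\log\frac{\dim_{q,t}\lambda(n;\theta)}{\dim_{0,t}\lambda(n;\theta)}\Big|\le C\sum_{\theta_j-\theta_i\ge2}t^{j-i}\le C\sum_{a>\theta_1}\frac{t^{m_a+1}}{(1-t)^2}<\infty.\]
It follows that $Z_n^q:=\dim_{q,t}\lambda(n;\theta)/\dim_{t,t}\lambda(n;\theta)$ is bounded away from $0$ and $\infty$, uniformly in $n$. By centrality, every $A\in\mathcal C_n$ satisfies
\begin{equation}\label{E:compare}
P_q(A\cap R_n)=\frac{P_q(R_n)}{P_t(R_n)Z_n^q}\int_{A\cap R_n}\Psi_n^q\,dP_t.
\end{equation}
By Proposition \ref{P:boundary}(2), the prefactor is also bounded away from $0$ and $\infty$.

First take $q=0$ and $A=\Omega$. We obtain $\inf_n\int\Psi^0_n\,dP_t>0$. By Lemma \ref{L:psi}, the sequence $\Psi_n^0\le1$ is nonincreasing, and its limit is positive exactly when $T<\infty$. Thus $P_t(T<\infty)>0$. The event is invariant, so $P_t(T<\infty)=1$.

Now let $q$ be arbitrary, and let $\delta=\delta(t,t)$. Choose $M$ with $P_t(T>M)\le\delta/2$. By Lemma \ref{L:psi}, $\Psi^q_n\ge e^{-CM}$ on $\{T\le M\}$. So \eqref{E:compare} gives $c>0$, independent of $n$, such that
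\[P_q(A)\ge c\,P_t(A\cap R_n\cap\{T\le M\})\ge c\big(\delta/2-P_t(\Omega\setminus A)\big)\qquad(A\in\mathcal C_n).\]
The inequality between the outer terms extends to all $A\in\mathcal C$, by approximation with respect to $P_q+P_t$. Taking $A=\{T<\infty\}$ gives $P_q(T<\infty)>0$, and ergodicity completes the proof.
\end{proof}

\begin{lemma}\label{L:drops}
If $\sum_{k\ge d}t^{d\sigma_d(k)}<\infty$, then almost every path has only finitely many drops of height at least $d$.
\end{lemma}
\begin{proof}
Let $B_k$ be the event $x_{k,k-d+1}\ge\theta_k$. On $B_k$, interlacing gives $x_{i+d-1,i}\ge\theta_k$ for $k-d<i\le k$, that is,
\[\sum_{n\ge i+d-1}z_{n,i}\ge\theta_k-\theta_i\qquad(k-d<i\le k).\]
By Lemma \ref{L:step}(1) and the Markov property, the probability that finitely many of the $z_{n,i}$ take prescribed positive values $s_{n,i}$ is at most $\prod Ct^{(n+1-i)s_{n,i}}$. A union bound over the values of the $z_{n,i}$ in the display gives
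\[P(B_k)\le\prod_{i=k-d+1}^k\Pi(\theta_k-\theta_i),\qquad\Pi(s):=\sum_{(s_e)}\ \prod_{e:\,s_e>0}Ct^{es_e}.\]
Here $(s_e)_{e\ge d}$ runs over the finitely supported sequences of nonnegative integers with sum at least $s$. Summing over $s_d$ first, we get
\[\Pi(s)\le\frac{Ct^{ds}}{1-t}\prod_{e>d}\Big(1+C\sum_{r\ge1}t^{(e-d)r}\Big)\le C't^{ds},\]
with $C'$ depending only on $(q,t)$. Hence $P(B_k)\le(C')^dt^{d\sigma_d(k)}$. So almost surely there is $k_0$ such that no $B_k$ with $k>k_0$ occurs.

Let $(i,j)$ be a drop of height at least $d$ between the rows $n$ and $n+1$. Then $x_{j,j-d+1}\ge x_{n,j-d+1}=x_{n,j}\ge\theta_j$, so $B_j$ occurs and $i\le j\le k_0$. Also $z_{n,i}>0$. Only finitely many pairs $(n,i)$ satisfy both $i\le k_0$ and $z_{n,i}>0$.
\end{proof}

Fix $d\ge1$. A pair $(k,c)$ of integers is \emph{$d$-admissible} if $k\ge d$ and $\theta_k\le c\le\theta_{k+1}$. To such a pair we attach the numbers
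\begin{equation}\label{E:data}
\begin{gathered}
l:=K_c\ge k,\qquad g:=c-\theta_{k-d+1},\qquad h:=\max(1,\theta_{k+1}-c),\\
V:=d\sum_{i=k-d+1}^k(c-\theta_i)+l-k.
\end{gathered}
\end{equation}
We also put
\[r_d(g,h):=t\,\frac{\Phi(h-1,1)}{\Phi(g,d)}.\]
This is a positive continuous function on the compact space $\{0,1,\dots,\infty\}\times\{1,2,\dots,\infty\}$.

\begin{lemma}\label{L:family}
Let $(k_j,c_j)_{j\ge1}$ be $d$-admissible pairs with $k_j<k_{j+1}$, $l_j\le k_{j+1}$ and $\sum_jt^{V_j}=\infty$. Then $r_d(g,h)\in\Gamma$ for some limit point $(g,h)$ of $(g_j,h_j)$.
\end{lemma}
\begin{proof}
Proposition \ref{P:app} provides segments $\alpha_j\ne\beta_j$ on $[k_j-d,l_j+d]$ with $P([\alpha_j])\ge e^{-Cd}t^{V_j}$ and $w(\beta_j)/w(\alpha_j)=r_d(g_j,h_j)$. The hypotheses give $l_j+d\le k_{j+2d+1}-d$. Restrict $j$ to a residue class modulo $2d+1$ on which the series diverges, and apply Lemma \ref{L:lower}.
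\end{proof}

Let $\Delta:=\sup_k(\theta_{k+1}-\theta_k)\in\{1,2,\dots,\infty\}$. Every admissible pair has $h\le\Delta$.

\begin{lemma}\label{L:div}
If $\Sigma(\theta)=\infty$ and $d\le D(\theta)$, then $r_d(g,h)\in\Gamma$ for some $1\le g\le\infty$ and $1\le h\le\Delta$.
\end{lemma}
\begin{proof}
It suffices to find a family as in Lemma \ref{L:family} with all $g_j\ge1$. In each of the following three cases, $c$ runs in increasing order through the large integers of the indicated kind.

\emph{Case 1: $m_c\ge d$ for all large $c$.} For every large $c$ take $k=K_{c-1}+d-1$. Then $\theta_{k-d+1}=c-1$ and $\theta_{k-d+2}=\dots=\theta_{k+1}=c$. So $g=1$ and $V=d+(m_c-d+1)=m_c+1$. The series diverges because $\Sigma(\theta)=\infty$.

\emph{Case 2: $m_c<d$ for all large $c$.} For every large $c$ with $m_c>0$ take $k=K_c$. Then $g\ge1$ and $V=d\sigma_d(K_c)$. Fewer than $d$ indices $k'$ have $\theta_{k'}=c$, and each of them satisfies $\sigma_d(k')\ge\sigma_d(K_c)$. So the series diverges because $d\le D(\theta)$.

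\emph{Case 3: neither of the above.} Then infinitely many $c$ satisfy $m_{c-1}\ge d>m_c$. For these take $k=K_c$. Then $\theta_{k-d+1}=c-1$, so $g=1$ and $V\le d^2$. The series diverges.

In all three cases, consecutive pairs satisfy $k_j<k_{j+1}$ and $l_j\le k_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:OE}]
We begin with (I$_1$)$_{\rm OE}$ and (I$_\infty$)$_{\rm OE}$. For bounded $\theta$, the number $J$ in Proposition \ref{P:boundary}(3) is bounded, so $P(\{\omega^\theta\})>0$. By ergodicity, $P$ is carried by the orbit of $\omega^\theta$. If $\theta$ is constant, only one path leads to $\lambda(n;\theta)$, and the orbit is a point. Otherwise, inserting $\theta_1,\dots,\theta_n$ in all possible orders gives at least $n$ paths to $\lambda(n;\theta)$ for large $n$, and the orbit is infinite.

From now on $\theta$ is unbounded. We next prove (III$_t$)$_{\rm OE}$. Lemma \ref{L:upper} with $\phi=\psi$ gives $\Gamma\subset t^\Z$. Its hypothesis is trivial for $q=t$, and follows from Lemmas \ref{L:psi} and \ref{L:conv} for $\Sigma(\theta)<\infty$. For the reverse inclusion take $d=1$ and the pairs $(k,\theta_k)$ with $\theta_k<\theta_{k+1}$. They have $l=k$ and $g=V=0$. By Lemma \ref{L:family}, $t\Phi(h-1,1)\in\Gamma$ for a limit point $h$ of the gaps $\theta_{k+1}-\theta_k$. If $q=t$, then $\Phi=1$. If $\Sigma(\theta)<\infty$, then $\theta$ skips only finitely many integers above $\theta_1$, so $h=1$. In both cases $t\in\Gamma$.

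It remains to prove (III$_1$)$_{\rm OE}$ and (HL)$_{\rm OE}$, so let $q\ne t$ and $\Sigma(\theta)=\infty$.

Suppose first that $\Delta<\infty$. Each $\sigma_d$ is bounded, so $D(\theta)=\infty$ and $H(\theta)=\Rp$. By Lemma \ref{L:div}, for every $d$ there are $g_d\ge1$ and $h_d\le\Delta$ with $r_d(g_d,h_d)\in\Gamma$. Along a subsequence, $h_d$ equals a constant $h$. By \eqref{E:Phi}, $\Phi(g_d,d)\neq1$ and $\Phi(g_d,d)\to1$. So $\Gamma$ contains a sequence that converges to $t\Phi(h-1,1)$ and never equals it. Hence $\Gamma$ is not discrete, and $\Gamma=\Rp$. This proves both statements when $\Delta<\infty$.

Suppose now that $\Delta=\infty$. Fix an integer $g\ge0$, and choose $k_1<k_2<\cdots$ such that the gaps $\theta_{k_j+1}-\theta_{k_j}$ exceed $g$ and tend to infinity. The $1$-admissible pairs $(k_j,\theta_{k_j}+g)$ have $l_j=k_j$, $g_j=V_j=g$ and $h_j\to\infty$. By Lemma \ref{L:family} and \eqref{E:Phi},
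\begin{equation}\label{E:gap}
r_1(g,\infty)=t\,\frac{1-tq^g}{1-q^{g+1}}=t\Big(1+\frac{q^g(q-t)}{1-q^{g+1}}\Big)\in\Gamma\qquad(g=0,1,2,\dots).
\end{equation}
If $q\ne0$, these numbers converge to $t$ and differ from $t$. So $\Gamma=\Rp$, which completes (III$_1$)$_{\rm OE}$.

Finally, let $q=0$. Taking $g=0$ and $g=1$ in \eqref{E:gap}, we see that $t(1-t)$ and $t$ lie in $\Gamma$. For $g\ge1$, the number $r_d(g,h)$ equals either $t/(1-t^d)$ or $t(1-t)/(1-t^d)$. Hence Lemma \ref{L:div} gives $1-t^d\in\Gamma$ for all $d\le D(\theta)$, that is, $H(\theta)\subset\Gamma$. If $D(\theta)=\infty$, we are done. Otherwise let $\phi$ be the product of $1-t^{\text{height}}$ over the drops of height greater than $D(\theta)$. Then $\psi\in\phi H(\theta)$ by Lemma \ref{L:psi}. By Lemma \ref{L:drops}, $\phi=1$ on all but finitely many edges of almost every path. Lemma \ref{L:upper} gives $\Gamma\subset H(\theta)$.
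\end{proof}

\begin{remark}
If $\Sigma(\theta)<\infty$, the proof of Lemma \ref{L:conv} shows that $P^\theta_{q,t}$ and $P^\theta_{t,t}$ are not mutually singular. Both are ergodic and quasi-invariant, so they are equivalent. If $\Sigma(\theta)=\infty$ and $q\ne0,t$, their types differ, so they are mutually singular.
\end{remark}

\section{Proof of Theorem \ref{T:BCD}}\label{S:proofBCD}
We reduce the statement to the case $q=t$ of Theorem \ref{T:OE}. Let $\Omega^{\rm top}$ be the set of infinite top paths in the graph of Section \ref{S:BCD}. By Lemma \ref{L:top}, it is the set of paths in $\Omega$ whose rows are all dominant. On it, the weights agree with the $(t,t)$-weights up to a factor that depends only on the endpoint. Call $\theta\in\mathcal N$ dominant if all $\lambda(n;\theta)$ are dominant; this is the condition in the theorem. Since $x_{n,i}$ decreases to $\theta_i$, the measure $P^\theta_{t,t}$ is carried by $\Omega^{\rm top}$ if $\theta$ is dominant, and gives it measure zero otherwise.

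Let $\widetilde P$ be an extreme central probability measure on the graph of Section \ref{S:BCD}. It is ergodic, as in the proof of Proposition \ref{P:boundary}. By Lemma \ref{L:top}, the first $N$ edges are top with probability at least $\eta$ for each $N$. Hence $\widetilde P(\Omega^{\rm top})\ge\eta$. The normalized restriction of $\widetilde P$ to $\Omega^{\rm top}$ is $(t,t)$-central and ergodic, so it equals $P^\theta_{t,t}$ for a dominant $\theta$. By ergodicity, $\widetilde P$ is carried by the union of the orbits that meet $\Omega^{\rm top}$. By centrality, it is therefore determined by $\theta$.

Conversely, let $\theta$ be dominant. Define a measure $\widetilde P_N$ on the paths whose edges above level $N$ are top, as follows. The part from level $N$ on is distributed according to $P^\theta_{t,t}$. Given $\lambda^{(N)}=\lambda$, each initial segment ending at $\lambda$ receives its weight divided by the total weight of the top paths to $\lambda$. Then $\widetilde P_0=P^\theta_{t,t}$, and $\widetilde P_{N+1}$ extends $\widetilde P_N$ by the centrality of $P^\theta_{t,t}$. By Lemma \ref{L:top}, all the total masses are at most $1/\eta$. The increasing limit is thus a finite central measure, and its normalization restricts to a multiple of $P^\theta_{t,t}$ on $\Omega^{\rm top}$. It is ergodic, because it is carried by the orbits that meet $\Omega^{\rm top}$. It is extreme, because the density of any central component is invariant and hence constant. This proves the parametrization.

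Restriction to $\Omega^{\rm top}$ does not change the ratio set. So for unbounded $\theta$ the type is III$_t$, by Theorem \ref{T:OE}. For bounded $\theta$, the measure $\widetilde P$ is carried by the orbit of $\omega^\theta$, which has $\sup_N\dim V_{\lambda(N;\theta)}$ elements. This number is $1$ if $\theta=0$. Otherwise it is infinite, since for $N\ge3$ the Weyl orbit of a nonzero weight has at least $N$ elements. \qed

\appendix
\section{Pairs of finite paths}\label{S:app}
Let $\theta$ be unbounded, let $(k,c)$ be $d$-admissible, and let $l,g,h,V$ be as in \eqref{E:data}.

\begin{proposition}\label{P:app}
There are segments $\alpha\ne\beta$ on $[k-d,l+d]$ such that
\[P^\theta([\alpha])\ge e^{-Cd}t^V,\qquad\frac{w(\beta)}{w(\alpha)}=r_d(g,h).\]
\end{proposition}
\begin{proof}
Note that $\theta_i=c$ for $k<i\le l$. For $1\le i\le n$ put
\[x_{n,i}:=\begin{cases}c&\text{if }k-d<i\le k\text{ and }n<i+d,\\ c+1&\text{if }k<i\le l\text{ and }n=i,\\ \theta_i&\text{otherwise.}\end{cases}\]
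For fixed $i$, these numbers are nonincreasing in $n$. For fixed $n-i$, they are nondecreasing in $i$, because $\theta_k\le c\le\theta_{k+1}$ and $c+1\le\theta_{l+1}$. So they define a path. It agrees with $\omega^\theta$ in the rows $n\le k-d$ and $n\ge l+d$. Let $\alpha$ be its segment on $[k-d,l+d]$, and let $\alpha^0$ be that of $\omega^\theta$.

We first estimate the probability. We have $\sum_{n,i}(x_{n,i}-\theta_i)=V$, and $\psi=1$ on every edge of $\alpha^0$. Thus $w(\alpha)/w(\alpha^0)$ is $t^V$ times the product of the coefficients $\psi$ along $\alpha$.

A drop $(i,j)$ between the rows $n$ and $n+1$ is determined by $(n,i)$, and requires $x_{n,i}>x_{n+1,i}$. For $k-d<i\le k$, this forces $n=i+d-1$. For $k<i\le l$, it forces $n=i=j$; then the condition $x_{n,n}<x_{n+1,n+1}$ forces $n=l$. No other $i$ is possible. So $\alpha$ has at most $d+1$ drops, and Lemma \ref{L:psi} gives $w(\alpha)/w(\alpha^0)\ge e^{-C(d+1)}t^V$.

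At most $2d$ indices $k-d<i<l+d$ satisfy $\theta_i<\theta_{i+1}$, since none of them lies strictly between $k$ and $l$. Proposition \ref{P:boundary}(3) and centrality now give
\[P^\theta([\alpha])=P^\theta([\alpha^0])\,\frac{w(\alpha)}{w(\alpha^0)}\ge e^{-Cd}t^V,\]
after enlarging $C$.

To construct $\beta$, note that the rows $k-1$, $k$ and $k+1$ of $\alpha$ are
\[\nu:=\{\theta_1,\dots,\theta_{k-d},\underbrace{c,\dots,c}_{d-1}\},\qquad\mu:=\nu\cup\{c\},\qquad\lambda:=\nu\cup\{c-g,\ c+h\}.\]
Let $\beta$ arise from $\alpha$ by replacing $\mu$ with $\tilde\mu:=\nu\cup\{c+1\}$. This is a path because $h\ge1$. By Lemma \ref{L:psi}, $\psi_{\mu/\nu}=\psi_{\tilde\mu/\nu}=1$. In formula \eqref{E:psi} for the next edge, only the pairs $(i,j)=(k-d+1,k)$ and $(k,k)$ can contribute. For every $d\ge1$ we obtain
\begin{align*}
\psi_{\lambda/\mu}&=\prod_{a=c-g}^{c-1}\ \prod_{b=c}^{c+h-1}f(b-a,d),\\
\psi_{\lambda/\tilde\mu}&=\prod_{a=c-g}^{c-1}\ \prod_{b=c+1}^{c+h-1}f(b-a,d)\cdot\prod_{b=c+1}^{c+h-1}f(b-c,1).
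\end{align*}
Since $|\tilde\mu|=|\mu|+1$, it follows that
\[\frac{w(\beta)}{w(\alpha)}=t\,\frac{\psi_{\lambda/\tilde\mu}}{\psi_{\lambda/\mu}}=t\,\frac{\Phi(h-1,1)}{\Phi(g,d)}=r_d(g,h).\qedhere\]
\end{proof}

\end{document}
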